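\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Q}{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Sharp bounds for transversals and colorings of simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest transversal number of the facet hypergraph of a simplicial 3-sphere on $n$ vertices is $n-\Theta(n^{2/3})$, and that its largest chromatic number is $\Theta(n^{1/3})$. The best transversal ratio previously known in this dimension was $4/7$. A second construction gives simplicial 4-polytopes with transversal ratio tending to $1$, which proves a conjecture of Dobbins and Lee. Moreover, for every odd $d\geq 3$ we construct $d$-spheres with chromatic number $\Omega((n^{\lceil d/2\rceil-1}/\log n)^{1/d})$. This matches the upper bound of Briggs, Dobbins and Lee up to a factor $(\log n)^{1/d}$.
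\end{abstract}

\section{Introduction}

Let $\HH$ be a hypergraph on $n$ vertices. A set of vertices is \textit{independent} if it contains no hyperedge, and it is a \textit{transversal} if it meets all hyperedges. We write $\alpha(\HH)$ for the largest size of an independent set, $\tau(\HH)$ for the smallest size of a transversal, and $\chi(\HH)$ for the \textit{(weak) chromatic number}, the least number of independent sets covering the vertices. Thus
\begin{equation}\label{eq:basic}
\tau(\HH)=n-\alpha(\HH)\qquad\text{and}\qquad \alpha(\HH)\chi(\HH)\geq n.
\end{equation}
The \textit{transversal ratio} is $\tau(\HH)/n$. For a simplicial complex or a polytope, all these parameters refer to the hypergraph of its facets.

Briggs, Dobbins and Lee \cite{BDL} studied the following question. They attribute its first half to Holmsen.

\begin{Q}\label{q:main}
For fixed $d$, how large can the transversal ratio and the chromatic number of a simplicial $d$-sphere on $n$ vertices be?
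\end{Q}

For $d=2$ the answers are $1/2$ and $2$. For $d=3$, a computer search in \cite{BDL} led to arbitrarily large spheres with ratio at least $11/21$. Novik and Zheng \cite{NZ} raised this to $4/7-o(1)$. Lee and Nevo \cite{LN} proved that the chromatic number of $d$-spheres is unbounded for every $d\geq3$, by an argument that gives no bound on the transversal ratio. More recently, Dobbins and Lee \cite{DL} used the density Hales--Jewett theorem to construct simplicial polytopes of each dimension at least $5$ whose ratio tends to $1$. They conjectured that the same holds for 4-polytopes and 3-spheres, and they asked for the rate of convergence.

In the other direction, it is shown in \cite[Theorems 1.3 and 6.7]{BDL} that, for fixed $d\geq 3$, every simplicial $d$-sphere $K$ on $n$ vertices satisfies
\begin{equation}\label{eq:upper}
\chi(K)=O\bigl(n^{(\lceil d/2\rceil-1)/d}\bigr).
\end{equation}
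Our main result says that for $d=3$ both this bound and its consequence for $\tau$ are sharp.

\begin{thm}\label{thm:three}
For every $n\geq5$ there is a PL 3-sphere $K$ on $n$ vertices with $\alpha(K)=O(n^{2/3})$. Hence, over all simplicial 3-spheres on $n$ vertices,
\[
\max\tau(K)=n-\Theta(n^{2/3})\qquad\text{and}\qquad\max\chi(K)=\Theta(n^{1/3}).
\]
\end{thm}

These spheres are explicit, but we do not claim that they are polytopal. A different construction proves the conjecture of Dobbins and Lee for polytopes as well.

\begin{thm}\label{thm:poly}
For all large $n$ there is a simplicial 4-polytope on $n$ vertices with transversal ratio
\[
1-O\left(\frac{(\log\log n)^{2/3}}{(\log n)^{1/3}}\right).
\]
\end{thm}

Finally, the exponent in \eqref{eq:upper} is the correct one in every odd dimension.

\begin{thm}\label{thm:odd}
Fix an odd $d\geq3$. For all large $n$ there is a PL $d$-sphere $K$ on $n$ vertices with
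\[
\chi(K)=\Omega\left(\frac{n^{(\lceil d/2\rceil-1)/d}}{(\log n)^{1/d}}\right).
\]
\end{thm}

The hypergraphs behind Theorems \ref{thm:three} and \ref{thm:odd} are sparser relatives of the pseudomanifolds of Novik and Zheng \cite[Section 3]{NZ}, whose facets are unions of pairs with a common difference, taken from distinct intervals. The main work is to place such a hypergraph in a sphere while adding few vertices.

\medskip

Section \ref{sec:prelim} fixes notation. Section \ref{sec:tools} introduces the hypergraphs and a method for assembling spheres. Theorems \ref{thm:three}, \ref{thm:poly} and \ref{thm:odd} are proved in Sections \ref{sec:three}, \ref{sec:poly} and \ref{sec:odd}, respectively. Section \ref{sec:final} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{1,\dots,s\}$, and logarithms are natural. Hypergraphs may have isolated vertices. Complexes are abstract simplicial complexes, and their unions and intersections are taken as families of faces. The full simplex on a set $F$ is $\Delta(F)$, and $*$ denotes the join. We abbreviate $\Delta(\{x\})*M$ to $x*M$ and $\Delta(\{x,y\})*M$ to $xy*M$. The complex $\{\emptyset\}$ counts as a sphere of dimension $-1$. A \textit{new} vertex is one that has not been used before.

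Links of faces in PL spheres are PL spheres, the join of two PL spheres is a PL sphere, and the join of a PL ball with a PL sphere is a PL ball. We also use the following standard facts, see \cite{Hudson} or \cite[Theorem 4.7.21]{OM}.
\begin{itemize}
\item[(P1)] If two PL $d$-balls intersect in a PL $(d-1)$-ball lying in the boundary of each, their union is a PL $d$-ball.
\item[(P2)] If two PL $d$-balls intersect in the whole boundary of each, their union is a PL $d$-sphere.
\item[(P3)] Deleting from a PL $d$-sphere the interior faces of a PL $d$-ball contained in it leaves a PL $d$-ball with the same boundary.
\end{itemize}

A subcomplex $M$ of a PL sphere $N$ is an \textit{equator} if $N=T_1\cup T_2$ for PL balls $T_1,T_2$ with $T_1\cap T_2=\partial T_1=\partial T_2=M$. We call $T_1$ and $T_2$ its \textit{hemispheres}. Every cycle in a simplicial 2-sphere is an equator.

\section{Zigzag hypergraphs and an assembly method}\label{sec:tools}

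\subsection{Zigzag hypergraphs}

We use a variant of Walecki's decomposition of a complete graph into paths. For $s\geq2$ and $c\in[s-1]$, the \textit{zigzag} $Z_c$ is the path
\[
c,\ c+1,\ c-1,\ c+2,\ c-2,\ \dots,
\]
stopped just before it first leaves $[s]$. Its edges are exactly the 2-subsets of $[s]$ with sum $2c$ or $2c+1$, so different zigzags share no edge. Its first vertex is the \textit{inner end} and its last vertex is the \textit{outer end}.

The vertices of $Z_c$ form an interval $\{a,\dots,b\}$, and its last edge is $ab$. The triples of consecutive vertices of $Z_c$, which we call its \textit{triangles}, triangulate the polygon $a,a+1,\dots,b$. (There are none if $b=a+1$.) Each edge of these triangles lies in $Z_c$ or has the form $\{j,j+1\}$. If a path contains $1,\dots,s$ as a subpath, to \textit{shortcut} it along $Z_c$ means to replace the subpath $a,\dots,b$ by the edge $ab$.

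\begin{Def}
Let $\HH_1,\dots,\HH_{s-1}$ be $k$-uniform hypergraphs on a set $G$. For $i\in G$, call $\{i\}\times[s]$ the \textit{group} of $i$, and let $Z_{i,c}$ be the copy of $Z_c$ on it. The \textit{zigzag hypergraph} $\cZ(\HH_1,\dots,\HH_{s-1})$ has vertex set $G\times[s]$. A hyperedge is obtained by choosing $c\in[s-1]$ and $I\in\HH_c$, and taking the union of one edge of $Z_{i,c}$ for each $i\in I$.
\end{Def}

\begin{lemma}\label{lem:count}
We have $\alpha(\cZ(\HH_1,\dots,\HH_{s-1}))\leq |G|+\sum_c\alpha(\HH_c)$.
\end{lemma}

\begin{proof}
Let $A$ be independent, and let $G_c$ be the set of $i\in G$ such that $A$ contains an edge of $Z_{i,c}$. Then $G_c$ is independent in $\HH_c$. Suppose that $A$ meets the group of $i$ in the positions $a_1<\dots<a_h$. Each sum $a_j+a_{j+1}$ exceeds the previous one by at least $2$, so these $h-1$ pairs lie in different zigzags. Hence $i$ lies in at least $h-1$ of the sets $G_c$. Summing over $i$ gives $|A|-|G|\leq\sum_c|G_c|$.
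\end{proof}

\subsection{Assembling a sphere from pieces}

Fix $d\geq3$.

\begin{Def}
A \textit{bridge} is a PL $(d-1)$-sphere with two specified equators, its \textit{entrance} and its \textit{exit}. A \textit{block} is a PL $d$-ball with one specified equator of its boundary, its \textit{entrance}. A \textit{piece} is a bridge or a block.
\end{Def}

Blocks will carry the facets we want, and bridges will rearrange vertices so that blocks can be attached. The next proposition shows that each piece costs a bounded number of extra vertices, however large it is.

\begin{prop}\label{prop:assembly}
Let $M_0$ be a PL $(d-2)$-sphere, let $X_1,\dots,X_r$ be pieces, and put $U_j=M_0\cup X_1\cup\dots\cup X_j$. Suppose that for every $j\in[r]$,
\begin{itemize}
\item[(a)] the entrance of $X_j$ is $M_0$ or the exit of an earlier bridge, and
\item[(b)] $X_j\cap U_{j-1}$ equals the entrance of $X_j$.
\end{itemize}
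Then $U_r$ is a subcomplex of a PL $d$-sphere with at most $7r+3$ additional vertices.
\end{prop}

\begin{proof}
Call vertices outside $U_r$ \textit{auxiliary}. We construct PL $d$-spheres $K_j$ with at most $7j+3$ auxiliary vertices and two further properties. First, the faces of $K_j$ without auxiliary vertices are exactly those of $U_j$. Second, for each $M$ in the list consisting of $M_0$ and the exits among $X_1,\dots,X_j$, the sphere $K_j$ contains $xy*M$ for some auxiliary vertices $x,y$, with different edges $xy$ for different members of the list. Let $K_0$ be the join of $M_0$ with a 3-cycle.

Suppose that $K_{j-1}$ is given. If $X_j$ is a block, put $B=X_j$. If $X_j$ is a bridge whose exit $M'$ has hemispheres $T_1',T_2'$, take four new auxiliary vertices and put
\[
B=w_1'*(T_1'\cup x'*M')\ \cup\ x'y'*M'\ \cup\ w_2'*(y'*M'\cup T_2').
\]
By (P2) and (P1), this is a PL $d$-ball with boundary $X_j$. In both cases the entrance $M$ of $X_j$ is an equator of $\partial B$, say with hemispheres $T_1,T_2$. By (b) we have $B\cap K_{j-1}=M$.

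By (a), $K_{j-1}$ contains a ball $D=xy*M$ from the list. With three more auxiliary vertices, put
\[
D'=xz*M\ \cup\ w_1*(z*M\cup T_1)\ \cup\ B\ \cup\ w_2*(T_2\cup y*M).
\]
The four terms are PL $d$-balls. The second, third and fourth meet the union of their predecessors in $z*M$, $T_1$ and $T_2$, respectively. By (P1), $D'$ is a PL ball, and
\[
\partial D'=x*M\cup y*M=\partial D=D'\cap K_{j-1}.
\]
By (P3) and (P2), replacing $D$ with $D'$ gives a PL sphere $K_j$. Only faces containing $xy$ have been deleted. The ball $xz*M$ takes the place of $D$ in the list, and $x'y'*M'$ serves for the new exit if there is one.
\end{proof}

Here is a simple source of bridges.

\begin{lemma}\label{lem:bridge}
Let $M$ be a PL $(d-2)$-sphere. Let $E_1,\dots,E_h$ be vertex-disjoint PL $(d-1)$-balls such that each $E_i\cap M$ is a PL $(d-2)$-ball in $\partial E_i$. Obtain $M'$ from $M$ by replacing each $E_i\cap M$ with the complementary ball in $\partial E_i$. Then, for new vertices $x,y$, the complex
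\[
x*M\ \cup\ E_1\cup\dots\cup E_h\ \cup\ y*M'
\]
is a bridge with entrance $M$ and exit $M'$.
\end{lemma}

\begin{proof}
By (P1), $x*M\cup\bigcup_iE_i$ is a PL ball with boundary $M'$, and $y*M'\cup\bigcup_iE_i$ is a PL ball with boundary $M$. The opposite hemispheres are $y*M'$ and $x*M$, and (P2) applies.
\end{proof}

\section{Constructions of 3-spheres with transversal number $n-O(n^{2/3})$}\label{sec:three}

In this section we prove Theorem \ref{thm:three}. We color the pairs of points of an affine plane by their slopes, as in the work of Erd\H{o}s and Gy\'arf\'as on split and balanced colorings \cite{EG}.

Let $q$ be an odd prime, $s=q+1$ and $G=[q]\times\ZZ_q$. The sets $\{a\}\times\ZZ_q$ are \textit{columns}. For $c\in[q]$ and $b\in\ZZ_q$, the set $\{(a,b+ca):a\in[q]\}$ is a \textit{line of slope $c$}. Two points in different columns lie on exactly one of these $q^2$ lines. Let $\HH_c$ consist of the pairs that lie on a line of slope $c$, and put $\cZ_q=\cZ(\HH_1,\dots,\HH_q)$. Each $\HH_c$ is a disjoint union of $q$ cliques, so Lemma \ref{lem:count} gives $\alpha(\cZ_q)\leq2q^2$.

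\begin{thm}\label{thm:Kq}
There is a PL 3-sphere $K_q$ that has every hyperedge of $\cZ_q$ as a facet and has at most $34q^2$ vertices outside $G\times[s]$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:three} from Theorem \ref{thm:Kq}}

The sphere $K_q$ has $n_q=q^3+O(q^2)$ vertices, and $\alpha(K_q)\leq36q^2$. To reach every number of vertices we use connected sums. These delete one facet from each of two PL 3-spheres $K,K'$ and identify the boundaries of the two facets. The result is a PL sphere by (P3) and (P2), and its independence number is at most $\alpha(K)+\alpha(K')+2$.

Let $a(n)$ be the least independence number of a PL 3-sphere on $n\geq5$ vertices. For large $n$, Bertrand's postulate gives an odd prime $q$ between $n^{1/3}/4$ and $n^{1/3}/2$. Then $n'=n-n_q+4$ satisfies $5\leq n'\leq0.99n$, and
\[
a(n)\leq 9n^{2/3}+2+a(n').
\]
Summing a geometric series gives $a(n)=O(n^{2/3})$. The remaining assertions follow from \eqref{eq:basic} and \eqref{eq:upper}. \qed

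\subsection{The construction of $K_q$}

We apply Proposition \ref{prop:assembly} with $d=3$. Take new vertices $b_0,\dots,b_q$. Let $W$ be a path from $b_0$ to $b_q$ which, between $b_{a-1}$ and $b_a$, runs through the groups of column $a$ one after another, each in increasing order. Put $N=2q^2+q$, and close $W$ with further new vertices to the cycle
\[
M_0:\qquad W,\ r_N,\dots,r_1,\ z,\ r_N',\dots,r_1'.
\]

Number the lines $0,\dots,q^2-1$. For each line in turn we define two bridges and a block. Let $\ell$ be line number $h$, and let $c$ be its slope. Write $Z^a$ for the zigzag $Z_{i,c}$, where $i$ is the point of $\ell$ in column $a$. Let $\iota_a$ and $o_a$ be its inner and outer ends.

\medskip
\noindent\textbf{The first bridge.} We triangulate two discs bounded by $M_0$.
\begin{itemize}
\item In the first disc, draw the triangles of $Z^1,\dots,Z^q$. Let $W'$ be $W$ shortcut along these zigzags. For $a\in[q-1]$, join $r_{2h+a}$ to all vertices of $W'$ from $o_a$ to $o_{a+1}$, inclusive. These chords triangulate a strip and leave two polygons, one at each end of it. Cone each polygon from a new vertex. One of the two contains $o_1$ and $z$. Call its apex $p$.
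\item In the second disc, for $a\in[q-1]$, join $r'_{2h+a}$ to all vertices of $W$ from $\iota_a$ to $\iota_{a+1}$, inclusive. Again cone the two remaining polygons from new vertices. One of them contains $\iota_q$ and $z$. Call its apex $p'$.
\end{itemize}
The discs have no common chord, so their union is a simplicial 2-sphere. Its entrance is $M_0$, and its exit is the cycle
\[
p,\ Z^1,\ r'_{2h+1},\ Z^2,\ r_{2h+2},\ Z^3,\ r'_{2h+3},\ \dots,\ r_{2h+q-1},\ Z^q,\ p',\ z.
\]
Here $Z^a$ is traversed from $o_a$ to $\iota_a$ for odd $a$, and in the opposite direction for even $a$. This closes up because $q$ is odd.

\medskip
\noindent\textbf{The second bridge.} Apply Lemma \ref{lem:bridge} to this exit with the following discs. For each of the $q-1$ vertices between consecutive zigzags, take the triangle on that vertex and its two neighbors. Also take the cone from a new vertex over the pentagon $\iota_q,p',z,p,o_1$. The discs are vertex-disjoint, since $\iota_a\neq o_a$. The new exit $C_\ell$ is a cycle consisting of $Z^1,\dots,Z^q$ and $q$ edges that join their ends.

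\medskip
\noindent\textbf{The block.} Let $w_1,\dots,w_{2q}$ be the ends of the zigzags in their order along $C_\ell$, so that $Z^a$ joins $w_{2a-1}$ to $w_{2a}$. By Gale's evenness criterion \cite{Ziegler}, the unions of two disjoint edges of a cycle $w_0,w_1,\dots,w_{2q}$ are the facets of a cyclic 4-polytope. Delete from its boundary all faces containing $w_0$. By (P3), this leaves a PL 3-ball. Its boundary is the link of $w_0$, which contains the cycle $w_1,\dots,w_{2q}$.

Now subdivide each edge $w_{2a-1}w_{2a}$ into the path $Z^a$ by stellar subdivisions. We obtain a block with entrance $C_\ell$ that contains $Z^a*Z^{a'}$ for all $a\neq a'$. Its only edges inside a group are those of the zigzags $Z^a$.

\medskip

Condition (a) of Proposition \ref{prop:assembly} holds by construction. We check (b). Every entrance is a cycle of length at least $4$, so a face outside the entrance contains a vertex or an edge outside the entrance. In each piece, all vertices outside the entrance are new. It remains to show that an edge outside the entrance, with no new endpoint, has not occurred earlier. There are three cases.
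\begin{enumerate}
\item The edge belongs to a first bridge and lies in $Z_{i,c}$ but not in $M_0$. It then occurs only in pieces of the line of slope $c$ through $i$, and this bridge is the earliest of them.
\item The edge is a chord of a first bridge from $r_j$ or $r_j'$ to $W$. Second bridges contain such chords only in their entrances, and blocks contain none, so it suffices to compare first bridges. For line number $h$, the other endpoint is $b_a$ or lies in a group of column $a$ or $a+1$, where $a=j-2h$. Different $h$ give values of $a$ at least $2$ apart. Thus the chord determines $h$.
\item The edge belongs to the second bridge or the block of $\ell$, and joins the groups of two different points of $\ell$. Neither $M_0$ nor any first bridge has an edge between groups of different columns. The two points lie on no other line. Finally, the edges of this kind in the second bridge of $\ell$ all lie in $C_\ell$, the entrance of the block.
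\end{enumerate}

So Proposition \ref{prop:assembly} applies to these $3q^2$ pieces. The resulting sphere $K_q$ contains all blocks, and hence all hyperedges of $\cZ_q$. The two bridges of a line have $4+3$ new vertices. Therefore the number of vertices outside $G\times[s]$ is at most
\[
(q+1)+(2N+1)+7q^2+(21q^2+3)=32q^2+3q+5\leq34q^2.
\]
This proves Theorem \ref{thm:Kq}. \qed

\section{Constructions of 4-polytopes with transversal ratio tending to $1$}\label{sec:poly}

In this section we prove Theorem \ref{thm:poly}. Let $S\subset\RR^2$ be a finite set in which no two points share a coordinate. Four points of $S$ form a \textit{frame} if their leftmost, rightmost, highest and lowest members are all different, and their closed axis-parallel bounding rectangle contains no other point of $S$. The theorem follows at once from the next two lemmas.

The first uses exponentiation to turn orthants into halfspaces. This device is familiar from Scarf complexes \cite{BPS} and from lower bounds for $\varepsilon$-nets \cite{PT}.

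\begin{lemma}
If $|S|\geq5$, there is a simplicial 4-polytope whose vertices correspond bijectively to $S$ and in which every frame is a facet.
\end{lemma}

\begin{proof}
Replace the coordinates by their ranks, so that they are integers. This preserves frames. Map $S$ to $\RR^4$ by
\[
(x,y)\longmapsto(10^x,10^{-x},10^y,10^{-y}).
\]
The first two coordinates give distinct points of a strictly convex curve. Hence every image is a vertex of the convex hull.

Fix a frame, and divide each of the four coordinates by its maximum over the frame. The images of its rightmost, leftmost, highest and lowest points now form the rows of a matrix $I+E$, where $E$ has zero diagonal and entries in $[0,1/10]$. Since $\|E\|_\infty\leq3/10$, this matrix is invertible, and $\lambda=(I+E)^{-1}\mathbf 1$ satisfies
\[
\|\lambda-\mathbf 1\|_\infty\leq\sum_{j\geq1}(3/10)^j=3/7.
\]
The functional $\langle\lambda,\cdot\rangle$ equals $1$ on the four images. Any other point of $S$ is outside the rectangle, so its image has positive coordinates, one of which is at least $10$. There the functional is at least $40/7$. Thus the frame spans a hyperplane with all other images strictly on one side.

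These properties are open conditions. A sufficiently small generic perturbation keeps them and makes the convex hull a simplicial 4-polytope.
\end{proof}

The second lemma adapts the digit-exposure argument of Chen, Pach, Szegedy and Tardos \cite{CPST} so that the four points found lie on four different sides of their rectangle.

\begin{lemma}
For large $n$, there is a set $S$ of $n$ points as above in which every subset containing no frame has size $O(n(\log\log n)^{2/3}/(\log n)^{1/3})$.
\end{lemma}

\begin{proof}
Put
\[
b=\left\lfloor\frac1{10}\left(\frac{\log n}{(\log\log n)^2}\right)^{1/3}\right\rfloor,\qquad T=\left\lfloor\frac{\log n}{\log b}\right\rfloor,
\]
with $n$ so large that $b\geq16$. Let $S=\{(j,y_j):j\in[n]\}$, where the $y_j$ are independent and uniform in $[0,1)$. They are almost surely distinct. We identify $S$ with $[n]$ and reveal the base-$b$ digits of the $y_j$ one position at a time. Fix $A\subseteq[n]$ of size $a=\lceil16n/b\rceil$.

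Let $0\leq t<T$ and condition on the first $t$ digits. They partition $[n]$ into at most $b^t\leq n/b$ classes. In each class, list the elements of $A$ in increasing order and cut the list into consecutive quadruples, discarding at most three elements. This gives at least $3n/b$ quadruples. The \textit{window} of a quadruple $j_1<j_2<j_3<j_4$ is the set of all members of its class in $[j_1,j_4]$. The windows are disjoint, so at least $2n/b$ of them have size at most $b$.

Call such a window \textit{successful} if, for some $r\in\{0,\dots,b-3\}$, the next digits at $j_1,j_2,j_3,j_4$ are $r+1,r,r+2,r+1$, and no other member of the window has its next digit in $\{r,r+1,r+2\}$. In that case $j_2$ is the lowest and $j_3$ the highest of the four points. Any point of their bounding rectangle lies in the window and has one of these three digits. So the quadruple is a frame.

The windows succeed independently, each with conditional probability at least
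\[
(b-2)\,b^{-4}(1-3/b)^b\geq\frac1{40b^3}.
\]
Applying this for $t=0,\dots,T-1$ in turn, we see that $A$ contains no frame with probability at most $\exp(-Tn/(20b^4))$. There are at most $(en/a)^a\leq\exp(17n\log b/b)$ choices of $A$. Since
\[
T\geq\frac{\log n}{2\log\log n}>340\,b^3\log b,
\]
with positive probability every $a$-subset of $S$ contains a frame.
\end{proof}

\section{A lower bound on the chromatic number of odd-dimensional spheres}\label{sec:odd}

In this section $d=2k-1$ with $k\geq2$, and implied constants may depend on $k$. We derive Theorem \ref{thm:odd} from a general embedding statement.

\begin{thm}\label{thm:embed}
Let $g,s\geq2$, and let $\HH_1,\dots,\HH_{s-1}$ be $k$-uniform hypergraphs on $\ZZ_g$, no two of which share a hyperedge. Then some PL $d$-sphere with $O(gs)$ vertices contains the vertex set $\ZZ_g\times[s]$ and has every hyperedge of $\cZ(\HH_1,\dots,\HH_{s-1})$ as a facet.
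\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
For large $s$, put $t=\lceil(5k^ks\log s)^{1/(k-1)}\rceil$ and $g=st\leq s^3$. Assign each $k$-subset of $\ZZ_g$ to one of $\HH_1,\dots,\HH_{s-1}$, uniformly and independently. The probability that some $\HH_c$ has an independent $t$-set is at most
\[
s\,g^t\exp\left(-\frac1s\binom tk\right)\leq\exp\left(4t\log s-\frac{t^k}{k^ks}\right)<1.
\]
Fix an assignment for which this does not happen. By Lemma \ref{lem:count}, the zigzag hypergraph has independence number at most $2g$. It has $gs$ vertices, so its chromatic number is at least $s/2$.

The sphere from Theorem \ref{thm:embed} has $O(s^2t)=O((s^d\log s)^{1/(k-1)})$ vertices. This is at most $n$ for $s=\lfloor\gamma(n^{k-1}/\log n)^{1/d}\rfloor$, where $\gamma>0$ is a small constant. The sphere constructed below has vertices outside $\ZZ_g\times[s]$. Stellar subdivisions of facets containing such a vertex bring the number of vertices to exactly $n$ and keep all zigzag hyperedges.
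\end{proof}

\subsection{Blocks from cyclic polytopes}

Put $m=(k+1)g>2k$ and $\theta_a=2\pi a/m$ for $a\in\ZZ_m$. For $j\in\{k-1,k\}$, let $Q_j\subset\RR^{2j}$ be the convex hull of the points
\[
(\cos\theta_a,\sin\theta_a,\dots,\cos j\theta_a,\sin j\theta_a),\qquad a\in\ZZ_m.
\]
This is the trigonometric cyclic polytope \cite{Gale}. We label its vertices by $\ZZ_m$. Its facets are the unions of $j$ disjoint pairs $\{a,a+1\}$. Affine functions on $\RR^{2j}$ correspond to trigonometric polynomials of degree at most $j$. A nonzero such polynomial has at most $2j$ zeros on the circle, so any $2j+1$ vertices are affinely independent.

Let $M$ be the boundary complex of $Q_{k-1}$, a PL $(d-2)$-sphere. For $i\in\ZZ_g$, let $e_i=\{(k+1)i,(k+1)i+1\}$. These are disjoint edges of $M$. For a $k$-set $I\subseteq\ZZ_g$, put $F_I=\bigcup_{i\in I}e_i$.

The next lemma lets us include any chosen family of the sets $F_I$ and exclude the rest. It relies on many cells that can be retriangulated independently, an idea also used in the constructions of many spheres in \cite{PZ,NSW}.

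\begin{lemma}\label{lem:blocks}
For every $k$-uniform hypergraph $\HH$ on $\ZZ_g$ there are blocks $Y_t(\HH)$, $t\in\ZZ_g$, each with entrance $M$ and two new vertices, such that
\begin{itemize}
\item[(i)] $F_I\in Y_t(\HH)$ if and only if $I\in\HH$ and $\sum_{i\in I}i=t$ in $\ZZ_g$;
\item[(ii)] $Y_t(\HH)\cap Y_{t'}(\HH)=M$ whenever $t\neq t'$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi_a(\theta)=\cos(\pi/m)-\cos(\theta-\theta_a-\pi/m)$ vanishes at $\theta_a$ and $\theta_{a+1}$ and is positive at every other $\theta_b$. So the facet $F=\bigcup_{j=1}^k\{a_j,a_j+1\}$ of $Q_k$ is defined by the inequality $f_F\geq0$, where
\begin{equation}\label{eq:top}
f_F=\prod_{j=1}^k\psi_{a_j}=(-1)^k2^{1-k}\cos(k\theta-\varphi_F)+(\text{terms of degree}<k)
\end{equation}
and $\varphi_F=\sum_j(\theta_{a_j}+\pi/m)$. All angles are taken modulo $2\pi$.

Put $\varphi_t=2\pi t/g+k\pi/m$ and $h_t(\theta)=(-1)^k\cos(k\theta-\varphi_t)$. Let $\mathcal S_t$ be the regular subdivision of $Q_{k-1}$ with heights $h_t(\theta_a)$. The vertex sets of its cells are the zero sets in $\ZZ_m$ of the functions
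\begin{equation}\label{eq:cell}
f=h_t+(\text{terms of degree}<k)\quad\text{with } f(\theta_a)\geq0\text{ for all }a.
\end{equation}
Every cell has at most $2k$ vertices. By \eqref{eq:top}, $F_I$ is a cell whenever $\sum_{i\in I}i=t$.

A cell that is not a simplex is full-dimensional and has exactly $2k$ vertices, in general position in $\RR^{2k-2}$. If $F=F^+\cup F^-$ is their Radon partition, the cell has the two triangulations
\[
\Delta(F^+)*\partial\Delta(F^-)\qquad\text{and}\qquad\partial\Delta(F^+)*\Delta(F^-).
\]
They agree on the boundary of the cell, and their union is $\partial\Delta(F)$. Choose one of them in each such cell. We obtain a triangulation $T_t$ of $Q_{k-1}$, which is a PL $(d-1)$-ball with boundary $M$.

Start with the $d$-ball $w*(T_t\cup y*M)$, where $w,y$ are new. For each $I\in\HH$ with sum $t$, add the simplex $\Delta(F_I)$. It meets the current ball exactly in the chosen triangulation of the cell $F_I$, so (P1) applies. On the boundary, this switches that cell to its other triangulation, so $M$ remains an equator. The resulting block $Y_t(\HH)$ satisfies (i), because the faces of $T_t$ have fewer than $2k$ vertices.

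For (ii), let $\sigma\subseteq\ZZ_m$ be a face of $Y_t(\HH)$ that is not in $M$. We show that $\sigma$ determines $t$. Split $\sigma$ into maximal runs of cyclically consecutive elements, of lengths $l_1,l_2,\dots$. Then $\sigma$ is covered by $\sum_j\lceil l_j/2\rceil$ pairs $\{a,a+1\}$. If this number were less than $k$, the product of the corresponding $\psi_a$ would show that $\sigma$ lies in a proper face of $Q_{k-1}$, that is, $\sigma\in M$. So, taking every other element of each run, we find a $k$-set $\rho\subseteq\sigma$ with no two elements consecutive.

Since $\sigma$ lies in a cell of $\mathcal S_t$, some $f$ as in \eqref{eq:cell} vanishes on $\rho$. As an affine function, $f$ is nonnegative on $Q_k$. By Farkas' lemma, it is a nonnegative combination of $1$ and the $f_F$. Evaluating on $\rho$ shows that only the $f_F$ with $F\supseteq\rho$ occur.

Each of the $k$ pairs of such a facet $F$ contains exactly one element of $\rho$. Hence $\varphi_F$ lies in the closed arc with center $\sum_{a\in\rho}\theta_a$ and length $2k\pi/m<\pi$. Comparing terms of degree $k$, we see that the unit vector at angle $\varphi_t$ is a nonnegative combination of the unit vectors at these angles $\varphi_F$. So $\varphi_t$ lies in the same arc. The angles $\varphi_t$ are spaced $2(k+1)\pi/m$ apart, so the arc contains only one of them.
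\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}

Write $e_i=\{u_i,v_i\}$. Let $M_0$ be obtained from $M$ by stellar subdivisions that turn each $e_i$ into the path
\[
P_i:\qquad u_i,\ (i,1),\dots,(i,s),\ v_i.
\]
For each $c\in[s-1]$ we build a chain of bridges starting at $M_0$, in which each exit is the next entrance. The chain has two stages.

\medskip
\noindent\textbf{Stage 1: replacing paths by zigzags.} Treat the elements $i\in\ZZ_g$ one at a time. Take new vertices $x,y,x_0,y_0$, and let $\bar P_i$ be $P_i$ shortcut along $Z_{i,c}$. Let $D$ be the union of $y_0*P_i$, the triangles of $Z_{i,c}$, the cone $x_0*\bar P_i$, and the four triangles
\[
xu_ix_0,\quad xx_0v_i,\quad yu_iy_0,\quad yy_0v_i.
\]
Then $D$ is a disc with boundary cycle $x,u_i,y,v_i$, and $u_iv_i$ is not an edge of it. Besides $P_i$, it contains the path
\[
P_{i,c}:\qquad u_i,\ y_0,\ Z_{i,c},\ x_0,\ v_i,
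\]
where the zigzag runs from its inner end to its outer end.

The current entrance is obtained from a PL sphere by subdividing the edge $e_i$ into $P_i$. Let $L$ be the link of $e_i$ in that sphere, and let $R$ consist of its faces that do not contain $e_i$. By (P3), $R$ is a PL $(d-2)$-ball with boundary $u_i*L\cup v_i*L$. The entrance is $R\cup P_i*L$. We claim that
\[
x*R\ \cup\ y*R\ \cup\ D*L
\]
is a bridge with this entrance and with exit $R\cup P_{i,c}*L$.

Indeed, either path $P\in\{P_i,P_{i,c}\}$ cuts $D$ into two discs, $D_x$ containing $x$ and $D_y$ containing $y$. The balls $x*R$ and $D_x*L$ meet in $x*\partial R$. By (P1), their union is a PL ball with boundary $R\cup P*L$. The same holds for $y$. These two balls meet exactly in their common boundary, so (P2) proves the claim.

\medskip
\noindent\textbf{Stage 2: renaming the vertices of $M$.} Treat the vertices $u\in\ZZ_m$ one at a time. Take a new vertex $u^c$, and apply Lemma \ref{lem:bridge} with the single ball $uu^c*\mathrm{lk}(u)$, where the link is taken in the current entrance. The exit is the entrance with $u$ renamed $u^c$.

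\medskip

Let $M_c$ be the last exit of the chain. It arises from $M$ by subdividing each $e_i$ into $P_{i,c}$ and renaming each $u\in\ZZ_m$ as $u^c$. The same operations turn $Y_t(\HH_c)$ into a block $Y_{t,c}$ with entrance $M_c$. By Lemma \ref{lem:blocks}(i), these blocks contain all hyperedges of the zigzag hypergraph.

List all bridges first, chain by chain, and then all blocks. Condition (a) of Proposition \ref{prop:assembly} is clear. Condition (b) holds for a bridge of Stage 2, since each face outside its entrance contains a new vertex. In Stage 1, a face outside the entrance contains a new vertex or an edge of $Z_{i,c}$ that is not in $P_i$. Such an edge has not occurred before, because all earlier edges inside the group of $i$ lie in $P_i$ or in some $Z_{i,c'}$ with $c'\neq c$.

To check (b) for the blocks, we label vertices by subsets of $\ZZ_m$. The interior vertices of $P_i$ and of the paths $P_{i,c}$ get the label $e_i$. A vertex $u\in\ZZ_m$ and its copies $u^c$ get the label $\{u\}$. Every other vertex lies in only one piece. The \textit{support} of a set of labeled vertices is the union of their labels. We make two observations about faces with only labeled vertices.
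\begin{itemize}
\item In $M_0$ and in every bridge, the support of such a face belongs to $M$. This follows by induction along a chain, since in both stages the support is contained in the support of a face of the entrance.
\item In $Y_{t,c}$, the support of such a face is the smallest face of $Y_t(\HH_c)$ whose subdivision contains it. In particular, the face belongs to $M_c$ if its support belongs to $M$.
\end{itemize}

Now let $\sigma\in Y_{t,c}$ lie also in $M_0$ or in another piece. It suffices to show that its support belongs to $M$. For $M_0$ or a bridge, this is the first observation. For a block $Y_{t',c}$ with $t'\neq t$, it follows from Lemma \ref{lem:blocks}(ii).

Finally, suppose that $\sigma\in Y_{t',c'}$ with $c'\neq c$. Then $\sigma\subseteq\ZZ_g\times[s]$, so its support is a union of edges $e_i$. There are at most $k$ of them, since the support is a face of a $d$-ball. If there were exactly $k$, the support would be a set $F_I$, and Lemma \ref{lem:blocks}(i) would give $I\in\HH_c\cap\HH_{c'}$, contrary to our assumption. A union of at most $k-1$ of the $e_i$ is a face of $M$, as required.

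Thus Proposition \ref{prop:assembly} applies. The sphere $M_0$ has $gs+m$ vertices, and there are $(s-1)(2g+m)$ pieces, each with at most four new vertices. The resulting $d$-sphere therefore has $O(gs)$ vertices. \qed

\section{Final remarks}\label{sec:final}

As in \cite{BDL}, let $\mu_d$ be the limit superior, as $n\to\infty$, of the largest transversal ratio of a simplicial $(d-1)$-sphere on $n$ vertices. These numbers are now known for all $d\geq3$, and the same values hold for simplicial $d$-polytopes:
\begin{itemize}
\item $\mu_3=1/2$ by \cite{BDL};
\item $\mu_4=1$ by Theorems \ref{thm:three} and \ref{thm:poly};
\item $\mu_d=1$ for $d\geq5$ by \cite{DL}.
\end{itemize}

Deleting one facet lowers the chromatic number by at most one. So Schlegel diagrams of the polytopes in Theorem \ref{thm:poly} give 4-uniform hypergraphs that are linearly embeddable in $\RR^3$ and have unbounded chromatic number. Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT} asked whether this can happen for $(d+1)$-uniform hypergraphs in $\RR^d$. The cases $d\geq4$ were settled in \cite{DL}.

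For 4-polytopes, a large gap remains between Theorem \ref{thm:poly} and the bound $\alpha=\Omega(n^{2/3})$.

\begin{Q}
Are there an $\varepsilon>0$ and arbitrarily large simplicial 4-polytopes on $n$ vertices with $\alpha\leq n^{1-\varepsilon}$?
\end{Q}

Our hyperedges are unions of pairs, so Theorem \ref{thm:odd} says nothing about even $d$. Its proof also adds a constant proportion of extra vertices, so it does not determine the order of $n-\tau$ for $d\geq5$.

\begin{Q}
Is the exponent in \eqref{eq:upper} optimal for even $d\geq4$? For odd $d\geq5$, is the logarithm in Theorem \ref{thm:odd} necessary, and are there $d$-spheres with $\alpha\leq n^{(d+1)/(2d)+o(1)}$?
\end{Q}

\end{document}
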